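\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\rr}{\bar r_0}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\NN}{N_\circ^\circ}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}

\begin{document}

\title{Nonabelian intersections of Borel subgroups\\ in groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The Cherlin--Zilber conjecture predicts that every infinite simple group of finite Morley rank is algebraic (see \cite{Te} for a recent survey). It is open even for \emph{minimal connected simple} groups, whose proper definable connected subgroups are all solvable. Work on these groups depends on knowing how their Borel subgroups meet. In the tame case, Jaligot's Lemma \cite[Lemma 3.11]{CJ} separates the Fitting subgroups of distinct Borel subgroups, and so forces their intersections to be abelian.

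Without tameness, the main tool is Burdges' analysis \cite{Bu07} of a \emph{maximal pair}: two distinct Borel subgroups $B_1,B_2$ for which $H=(B_1\cap B_2)^\circ$ is maximal under inclusion. When $H$ is nonabelian, he shows that one member of the pair, say $B_1$, has larger reduced rank than the other, that $H'$ is rank homogeneous, and that a Carter subgroup $Q$ of $H$ is a Carter subgroup of $B_1$. The structure of the nonabelian part of $F(B_2)$ is left undetermined. So is the question whether $Q$ is a Carter subgroup of $B_2$, which he proves equivalent to the genericity of the union of its conjugates \cite[\S5]{Bu07}.

Deloro and Jaligot \cite{DJ12} carried this analysis over to \emph{$\NN$-groups}, those in which $N^\circ(A)$ is solvable for every nontrivial definable connected abelian subgroup $A$; see also \cite[Lemma A]{DJ16}. Minimal connected simple groups belong to this class. Fr\'econ \cite{Fr08} proved that the Carter subgroups of a minimal counterexample to the conjecture are conjugate. Alt\i nel, Burdges and Fr\'econ \cite{ABF2} described the solvable subgroups of minimal connected simple groups with nontrivial Weyl group.

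We determine the nonabelian configuration explicitly, in any connected $\NN$-group and with no assumption on torsion. A definable subgroup is called \emph{generous} if the union of its conjugates is generic.

\begin{main}\label{A}
Let $G$ be a connected $\NN$-group of finite Morley rank. Let $B_1,B_2$ be a maximal pair with $H=(B_1\cap B_2)^\circ$ nonabelian and $\rr(B_1)\ge\rr(B_2)$. Let $Q$ be a Carter subgroup of $H$, and put $X=H'$ and $M=B_2'$. Then there are a definable field $K$ of characteristic zero and a nontrivial definable character $\beta:Q\to K^\times$ such that the following hold.
\begin{enumerate}
\item $B_1\cap B_2=H=X\rtimes Q$, the groups $X$ and $Q$ are abelian, and $\ker\beta=Z(B_2)$.
\item $B_2=MQ$, and $M$ is definably isomorphic to a unipotent algebraic group over $K$. Its Lie algebra has a grading
\[ \fm=\fm_{-1}\oplus\fm_0\oplus\fm_1\oplus\dots\oplus\fm_n\qquad(n\ge1,\ \fm_n\ne0), \]
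where $q\in Q$ acts on $\fm_j$ as the scalar $\beta(q)^j$, and $X=\exp\fm_{-1}$.
\item $\fm_0\oplus\dots\oplus\fm_n$ is an abelian ideal, and $Z(\fm)=\fm_0=[\fm_{-1},\fm_1]$. For $0\ne x\in\fm_{-1}$ and $j\geq1$, the map $\ad x:\fm_j\to\fm_{j-1}$ is injective. Thus $M$ is metabelian of class $n+1$.
\item $B_1=(X\times U)\rtimes Q$, where $U\neq1$ is a definable torsion-free nilpotent normal subgroup. Each element of infinite order in $Z(B_2)$ acts on $U$ without nontrivial fixed points.
\item $K_+$ embeds definably in the multiplicative group of a definable field $L$ of characteristic zero.
\item $Q$ is a generous Carter subgroup of $G$.
\end{enumerate}
\end{main}

Part 6 settles the question from \cite[\S5]{Bu07}. It also shows that in a connected $\NN$-group either the connected intersections of distinct Borel subgroups are all abelian, or there is a generous abelian Carter subgroup.

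The next result accounts for all nonabelian intersections, maximal or not. It sharpens \cite[Proposition 4.1 and Theorem 4.3]{Bu07}.

\begin{main}\label{B}
Let $G$ be a connected $\NN$-group of finite Morley rank.
\begin{enumerate}
\item Let $B\ne B^*$ be Borel subgroups with $(B\cap B^*)^\circ$ nonabelian. Then there is a pair $B_1,B_2$ as in Theorem~\ref{A} such that either $\{B,B^*\}=\{B_1,B_2\}$, or else $B=B_2$ and $B^*=B_2^u$ with $1\ne u\in U$. In the latter case $B\cap B^*=X\rtimes C_Q(u)$.
\item The groups $Q$ and $B_2$ of Theorem~\ref{A} are unique up to conjugacy in $G$. There are at most two conjugacy classes of such pairs $B_1,B_2$, and at most one if $n\geq2$.
\end{enumerate}
\end{main}

For minimal connected simple groups, we deduce that a nonabelian intersection forces the Weyl group to be trivial, and the Sylow $2$-subgroup to be trivial or isomorphic to $\mathbb Z(2^\infty)$ (Corollary~\ref{weyl}).

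The embedding in part 5 of Theorem~\ref{A} is in fact the only possible obstruction to Jaligot's Lemma.

\begin{main}\label{C}
Let $G$ be a connected $\NN$-group of finite Morley rank. Suppose that there is no definable embedding $K_+\to L^\times$ with $K$ and $L$ definable fields of characteristic zero. Then $F(B)\cap F(B^*)$ is finite for all distinct Borel subgroups $B,B^*$, and it is trivial if $G$ is minimal connected simple.
\end{main}

Such an embedding has $\rk K<\rk L$, since $L^\times$ is connected and has torsion. So Theorem~\ref{C} permits bad fields, and it applies whenever the definable fields of characteristic zero all have the same rank. Fr\'econ \cite{Fr09} has used a weakening of tameness in a similar spirit to study Carter subgroups.

One would like to prove that nonabelian intersections do not exist at all. We have not done so, and we do not know whether an embedding $K_+\to L^\times$ can exist in finite Morley rank. If it can, then for every $n$ there are solvable groups $B_1,B_2$ with the structure described in parts 1--5 of Theorem~\ref{A} (see \S\ref{examples}). The configuration resembles that of \cite[Theorem 12.7]{BG}, which arises in the local analysis of the Odd Order Theorem.

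The new step is to decompose the Lie algebra of a normal subgroup of $B_2$ into weight spaces for $Q$. The subgroup $X$ meets its distinct conjugates trivially, and this leaves room for only one weight on $X$. The rest of the structure follows from that.

Section~\ref{background} collects background and sets up weights. Section~\ref{maximal} proves parts 1--5 of Theorem~\ref{A}, and Section~\ref{generic} proves part 6. Section~\ref{conclusions} contains Theorem~\ref{B} and the application to Weyl groups. Section~\ref{jaligot} proves Theorem~\ref{C}.

\section{Background}\label{background}

All groups and fields below are definable in one structure of finite Morley rank, and ``definable'' includes ``interpretable''. Our general reference is \cite{BN}. We write $d(S)$ for the definable hull of $S$. Definable subgroups of a torsion-free group are connected and divisible, and its definable quotients are torsion-free. A \emph{minimal} group is an infinite group with no proper infinite definable subgroup.

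\subsection{Unipotent groups and Carter subgroups}

For a prime $p$, the group $U_p(S)$ is generated by the definable connected nilpotent $p$-subgroups of $S$ of bounded exponent. For $r\ge1$, the group $U_{0,r}(S)$ is generated by the definable connected abelian subgroups $A$ which have a unique maximal proper definable connected subgroup $J(A)$, with $A/J(A)$ torsion-free of rank $r$. We call $S$ a \emph{$U_{0,r}$-group} if $S=U_{0,r}(S)$.

Let $\rr(S)$ be the largest $r$ with $U_{0,r}(S)\ne1$, or $0$ if there is none. Put $U_0(S)=U_{0,\rr(S)}(S)$ when $\rr(S)>0$, and put $F_r(S)=U_{0,r}(F(S))$, where $F(S)$ is the Fitting subgroup. A \emph{Borel subgroup} is a maximal definable connected solvable subgroup. A \emph{Carter subgroup} is a definable connected nilpotent subgroup of finite index in its normalizer.

The next two facts come from \cite{BN,Bu06,Fr00}; see also \cite[\S1]{Bu07}.

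\begin{fact}\label{solvable}
Let $B$ be a connected solvable group.
\begin{enumerate}
\item $F^\circ(B)$ contains $B'$, $U_p(B)$ and $U_0(B)$. Divisible torsion subgroups of $F(B)$ are central in $B$.
\item Carter subgroups of $B$ exist, are conjugate, and are self-normalizing. Each of them covers $B/B'$.
\item Every nilpotent $U_{0,r}$-subgroup of $B$ centralizes $U_p(B)$.
\end{enumerate}
\end{fact}

\begin{fact}\label{unipotent}
\begin{enumerate}
\item A connected nilpotent group $N$ is the central product of its \emph{factors}: the definable hull of its maximal divisible torsion subgroup, the groups $U_p(N)$, and the groups $U_{0,r}(N)$. If only factors of the last kind occur, then $N$ is torsion-free.
\item A definable surjective homomorphism $S\to\bar S$ maps $U_{0,r}(S)$ onto $U_{0,r}(\bar S)$.
\item Let $N\neq1$ be a nilpotent $U_{0,r}$-group. Then $U_{0,r}(Z(N))\ne1$, and $U_{0,r}(N_N(S))\not\le S$ for every proper definable subgroup $S$.
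\item If a nilpotent $U_{0,s}$-group $S$ normalizes a nilpotent $U_{0,r}$-group $N$, and $s\ge r$, then $NS$ is nilpotent.
\end{enumerate}
\end{fact}

A nilpotent group $N$ is \emph{$r$-homogeneous} if it is torsion-free and $U_{0,s}(N)=1$ for all $s\ne r$. By Fact~\ref{unipotent}, such a group is a $U_{0,r}$-group, and the property passes to definable subgroups, definable quotients and nilpotent extensions.

\begin{fact}[{\cite[Theorem 4.11]{Fr06}; see \cite[\S2.1]{DJ12}}]\label{frecon}
If a connected group $S$ acts definably on a nilpotent $U_{0,r}$-group $N$, then $[N,S]$ is $r$-homogeneous.
\end{fact}

In an $\NN$-group, $N^\circ(S)$ is solvable for every nontrivial definable connected solvable subgroup $S$, as one sees from the last nontrivial term of the derived series of $S$. In particular, if such an $S$ is normal in a Borel subgroup $B$, then $N^\circ(S)=B$. We use this without further comment.

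\begin{fact}[{Uniqueness; \cite[\S4.1]{DJ12}, and compare \cite[\S2]{Bu07}}]\label{unique}
Let $B\ne B^*$ be Borel subgroups of an $\NN$-group.
\begin{enumerate}
\item $U_p(B\cap B^*)=1$ for every prime $p$.
\item If $\rr(B)=\rr(B^*)=s>0$, and $U_p(B)=U_p(B^*)=1$ for all $p$, then $U_{0,s}(Z(F^\circ(B)))\not\le B^*$.
\end{enumerate}
\end{fact}

It follows that $(F(B)\cap F(B^*))^\circ$ is torsion-free. Indeed, it has no unipotent torsion, and the hull of its divisible torsion is central in both $B$ and $B^*$.

\subsection{Weights}\label{weights}

Let $K$ be a definable field of characteristic zero. Then $K$ is algebraically closed, and every definable additive subgroup of $K^d$ is a $K$-subspace (see \cite[Corollary 3.3]{Po}). Hence $K_+$ is minimal, definable additive maps $K^d\to K^e$ are linear, and $K$ has no nontrivial definable automorphism.

Let $Q$ be a connected abelian group. A \emph{module} is a torsion-free abelian group with a definable action of $Q$. It has a finite composition series of definable submodules. By Zilber's Field Theorem \cite[Theorem 9.1]{BN}, a composition factor is either a minimal group centralized by $Q$, or a module $K_\chi$. The latter is the additive group of a definable field $K$, on which $Q$ acts through a nontrivial definable character $\chi:Q\to K^\times$. Moreover, every element of $K$ is a sum of boundedly many values of $\chi$.

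In both cases the annihilator of the factor in the group algebra $\mathbb Q[Q]$ is a maximal ideal. We call it the \emph{weight} of the factor, and write $0$ for the weight of a trivial action. By the Chinese Remainder Theorem, every module is a finite direct sum
\[ V=\bigoplus_w V_w \]
of definable submodules, where all composition factors of $V_w$ have weight $w$. This decomposition is compatible with definable submodules and quotients.

If $K_\chi$ and $K'_{\chi'}$ have the same weight, then $\sum\chi(q_i)\mapsto\sum\chi'(q_i)$ is a definable field isomorphism. So distinct characters with values in the same field $K$ have distinct weights. We may therefore regard the group $\Xi_K$ of definable characters $Q\to K^\times$ as a set of weights. We write $\Xi_K$ additively. It is torsion-free because $Q$ is connected.

\begin{lemma}\label{add}
Let $f:V\times V'\to W$ be a definable, biadditive, $Q$-equivariant map of modules. Then $f(V_0,V'_0)\subseteq W_0$. If $0\ne\chi\in\Xi_K$ and $f(V_\chi,V'_w)\ne0$, then $w\in\Xi_K$ and $f(V_\chi,V'_w)\subseteq W_{\chi+w}$.
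\end{lemma}

\begin{proof}
After restricting and projecting, we may suppose that each of $V,V',W$ has a single weight and that $f\ne0$. Fix composition series. Take the first term $V^i$ with $f(V^i,V')\ne0$, then the first term $V'^j$ with $f(V^i,V'^j)\neq0$, and then the first term $W^k$ containing $f(V^i,V'^j)$. The map $f$ induces a nonzero pairing $S\times S'\to S''$ of the corresponding composition factors. If $Q$ centralizes $S$ and $S'$, then it centralizes $S''$.

Suppose that $S=K_\chi$. The three groups are minimal, so fixing one argument of the pairing gives definable group isomorphisms $S\cong S''\cong S'$. Identify all three with $K_+$. Definable additive maps are linear, so $Q$ acts on $S'$ and $S''$ by characters, and the pairing is $(a,b)\mapsto cab$ for some $c\ne0$. Equivariance now gives the claim.
\end{proof}

We apply this through the Mal'cev correspondence \cite[Chapter 10]{Kh}. A torsion-free nilpotent group $M$ of finite Morley rank is divisible, so its underlying set carries a nilpotent Lie algebra $\fm$ over $\mathbb Q$. The Lie operations are finite products of rational powers of group words, and hence are definable. Definable subgroups correspond to definable subalgebras, and normal subgroups to ideals. Two elements commute exactly when their bracket is zero. Automorphisms of $M$ are automorphisms of $\fm$, and conjugation by $\exp v$ is $\exp(\ad v)$.

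\section{Maximal intersections}\label{maximal}

\begin{hypothesis}\label{hyp}
$G$ is a connected $\NN$-group, $B_1,B_2$ is a maximal pair of Borel subgroups with $\rr(B_1)\ge\rr(B_2)$, and $H=(B_1\cap B_2)^\circ$ is nonabelian.
\end{hypothesis}

Let $Q$ be a Carter subgroup of $H$. For now we put $X=(F(B_1)\cap F(B_2))^\circ$; it will turn out that $X=H'$.

\subsection{Examples}\label{examples}

This subsection is not needed for the proofs. Suppose given a definable embedding $K_+\to L^\times$, and let $n\ge1$. Let $A$ be the space of polynomials over $K$ in one variable of degree at most $n$, and let $Z\cong K_+$ be the subspace of constants. The affine group $\mathrm{Aff}=K_+\rtimes K^\times$ acts on $A$ by substitution, and $Z$ acts on $L_+$ through the embedding. Put
\[ B_2=A\rtimes\mathrm{Aff},\qquad H=\mathrm{Aff}\times Z,\qquad B_1=\mathrm{Aff}\times(L_+\rtimes Z). \]
These groups satisfy parts 1--5 of Theorem~\ref{A}. Here $X$ is the group of translations, $Q=K^\times\times Z$, $U=L_+$, and $\fm_j$ is spanned by the monomial of degree $j$ for $j\geq0$.

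For $n=1$ this is the first example of \cite[\S3.1]{Bu07}. The second example sketched there has $Q$ failing to be a Carter subgroup of $B_2$, and Theorem~\ref{A} rules it out.

In these examples the normalizer of an infinite subgroup $E\le H$ never leaves $H$ on both sides. If $E\not\le\mathrm{Aff}$, then $N_{B_1}(E)\le H$, because $L_+\rtimes Z$ is a Frobenius group. If $E\le\mathrm{Aff}$, then $N_{B_2}(E)\le H$, because a polynomial fixed by infinitely many affine substitutions is constant.

\subsection{Rank homogeneity}

We need only a small part of the analysis in \cite[\S3]{Bu07} and \cite[\S4]{DJ12}. The following proposition and its proof are due to Burdges. We include the argument, which is short when $H$ is nonabelian.

\begin{proposition}\label{burdges}
We have $\rr(B_1)>\rr(B_2)$, and $U_p(B_1)=U_p(B_2)=1$ for all $p$. Moreover, there is an $r\ge1$ with the following properties.
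\begin{enumerate}
\item $X=F_r(B_1)$ is $r$-homogeneous and contains $H'$.
\item $Y:=U_{0,r}(H)$ is abelian, and $X\le Y\le P:=F_r(B_2)\not\le H$.
\item The factors of $F^\circ(B_2)$ other than $P$ lie in $Z(H)$.
\item $B_1$ is the only Borel subgroup containing $C_G^\circ(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Maximality of $H$ has the following consequence: a definable connected solvable group $S\ge H$ with $(S\cap B_i)^\circ>H$ lies in $B_i$.

The group $X$ is torsion-free and contains $H'\ne1$, so $t=\rr(H)>0$. Call $B_i$ \emph{heavy} if $\rr(B_i)>t$ or some $U_p(B_i)$ is nontrivial. Suppose that neither group is heavy. Then $U_0(H)\le U_0(B_i)$, and Fact~\ref{unipotent}(3) gives $N^\circ_{B_i}(U_0(H))>H$ for $i=1,2$. So $N_G^\circ(U_0(H))$ lies in both Borel subgroups and is larger than $H$, which is absurd.

If $B_i$ is heavy, then some factor of $F^\circ(B_i)$ centralizes $X$ and is not contained in $H$. Therefore
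\begin{equation}\label{star}
N_G^\circ(X_1)\le B_i\quad\text{for every nontrivial definable } X_1\le X \text{ normal in } H.
\end{equation}
Taking $X_1=X$ shows that only one of the two groups is heavy. For the moment we number them so that it is $B_1$.

If $F^\circ(B_2)\le H$, then $H$ is normal in $B_2$, and $B_2\le N_G^\circ(H')\le B_1$. So $F^\circ(B_2)\not\le H$. If $X$ had two nontrivial factors, then each factor of $F^\circ(B_2)$ would centralize one of them, and would lie in $H$ by \eqref{star}. Hence $X$ is $r$-homogeneous for some $r$.

The factors of $F^\circ(B_2)$ other than $P$ centralize $X$, so they lie in $H$, and $P\not\le H$. They are central in $H$. For the toral factor this is Fact~\ref{solvable}(1), and for $s\neq r$ the group $[F_s(B_2),H]$ is an $s$-homogeneous subgroup of $X$.

Let $A$ be an abelian $U_{0,r}$-subgroup of $H$. Then $AP$ is nilpotent by Fact~\ref{unipotent}(4). So $AF^\circ(B_2)$ is nilpotent, and it is normal in $B_2$. Thus $A\le P$, and so $Y<P$. By Fact~\ref{unipotent}(3), $N_P^\circ(Y)\not\le H$. Hence $N_G^\circ(Y)$ lies in $B_2$ and not in $B_1$. Applying \eqref{star} to $Y'$ shows that $Y$ is abelian.

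In the nilpotent $U_{0,r}$-group $YF_r(B_1)$, the connected normalizer of $Y$ lies in $H$. Fact~\ref{unipotent}(3) then gives $F_r(B_1)\le Y\le F(B_2)$, so $F_r(B_1)=X$. By Fact~\ref{solvable}(3), $Y$ centralizes $U_p(B_1)$. So $U_p(B_1)\le H$, and $U_p(B_1)=1$. Consequently $\rr(B_1)>t=\rr(B_2)$, and our numbering agrees with Hypothesis~\ref{hyp}.

It remains to prove part 4. The group $C_G^\circ(X)$ is normal in $B_1$ and contains $F^\circ(B_1)$ and $Y$. It is nonabelian, since $U_0(B_1)\not\le B_2$ cannot centralize $Y$. If it lies in two Borel subgroups, then it lies in the intersection of a maximal pair $B_3,B_4$, say with $\rr(B_3)>\rr(B_4)$. By parts 1 and 2 for this pair, $F^\circ(B_3)$ centralizes $C_G^\circ(X)'$, whose connected normalizer is $B_1$. As $F^\circ(B_1)\le B_4$, we obtain $\rr(B_1)\ge\rr(B_3)>\rr(B_4)\ge\rr(B_1)$, a contradiction.
\end{proof}

\begin{corollary}\label{TI}
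\begin{enumerate}
\item For every nontrivial definable $X_1\le X$, the only Borel subgroup containing $C_G^\circ(X_1)$ is $B_1$, and $N_G^\circ(X_1)\le B_1$.
\item If $g\in G$ and $X\cap X^g\ne1$, then $g$ normalizes $B_1$.
\item $Q$ is abelian, and $H=XQ$.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $N_G^\circ(X_1)$ is solvable, and $C_G^\circ(X)\le C_G^\circ(X_1)\le N_G^\circ(X_1)$. This gives part 1, and part 2 follows by taking $X_1=X\cap X^g$.

For $s\ne r$, the derived subgroup of $U_{0,s}(Q)$ is an $s$-homogeneous subgroup of $X$, so it is trivial. Also $U_{0,r}(Q)\le Y$ and $U_p(Q)=1$. Thus all factors of $Q$ are abelian. Finally $H=H'Q=XQ$.
\end{proof}

\subsection{Weights in $B_2$}

For now put $M=X[P,B_2]$; it will turn out that $M=B_2'$. This subgroup of $P$ is normal in $B_2$, and it is $r$-homogeneous by Fact~\ref{frecon}. Let $\fx\le\fy\le\fm$ be the Lie algebras of $X\le M\cap H\le M$. They are modules for $Q$.

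\begin{lemma}\label{setup}
\begin{enumerate}
\item $\fy$ is abelian, and $\fy\ne\fm$.
\item $Q$ centralizes $\fy/\fx$, and $\fx$ has a nonzero weight.
\item If $v\in\fm$ and $\fx\cap\exp(\ad v)\fx\ne0$, then $v\in\fy$.
\item The centralizer in $\fm$ of any nonzero $x\in\fx$ is $\fy$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $M\cap H$ is a $U_{0,r}$-group, so it lies in the abelian group $Y$. If $M\le H$, then $P$ normalizes $H$, and $P\le N_G^\circ(H')\le B_1$. This contradicts Proposition~\ref{burdges}(2), and proves part 1.

Since $H'\le X$, the group $Q$ centralizes $\fy/\fx$. If $\fx=\fx_0$, then $H=XQ$ is nilpotent. It would then equal its Carter subgroup $Q$, which is abelian. This proves part 2.

In part 3, $\exp v$ lies in $N_M(B_1)$ by Corollary~\ref{TI}(2). This group is connected, as $M$ is torsion-free, so it lies in $H$. Part 4 follows from parts 1 and 3.
\end{proof}

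The next two lemmas are the heart of the argument.

\begin{lemma}\label{oneweight}
There are a definable field $K$ and a nonzero $\beta\in\Xi_K$ such that $\fx=\fx_{-\beta}$ and $\fm_\beta\ne0$. In particular $\fy=\fx\oplus\fy_0$.
\end{lemma}

\begin{proof}
As $\fm$ is nilpotent, the normalizer of $\fy$ in $\fm$ is a submodule properly containing $\fy$. So there are a weight $\beta$ and an element $v\in\fm_\beta\setminus\fy$ with $[v,\fy]\subseteq\fy$. By Lemma~\ref{setup}(4), $\ad v$ is injective on $\fx$. By Lemma~\ref{setup}(2), $\fy_w=\fx_w$ for all $w\ne0$.

If $\beta=0$, then Lemma~\ref{add} shows that $\ad v$ preserves the nonzero module $\bigoplus_{w\ne0}\fy_w\le\fx$. This contradicts Lemma~\ref{setup}(3). So $0\neq\beta\in\Xi_K$ for some field $K$.

Let $0\ne x\in\fx_w$. Since $[v,x]\ne0$, Lemma~\ref{add} gives $w\in\Xi_K$ and $(\ad v)^jx\in\fy_{w+j\beta}$ for all $j$. The sequence $(\ad v)^jx$ is eventually zero, but a nonzero term in $\fx$ is always followed by a nonzero term. So some term with $j\geq1$ lies in $\fy\setminus\fx$, and for this term $w+j\beta=0$. Thus every weight of $\fx$ is a negative multiple of $\beta$. In particular $\fy_\beta=0$, and so $[v,\fy_0]=0$.

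Suppose that $-j\beta$ is a weight of $\fx$ for some $j\ge2$. Applying $\ad v$ a further $j-2$ times, we find a nonzero $x\in\fx_{-2\beta}$. Put $x'=[v,x]\in\fx_{-\beta}$ and $z=[v,x']\in\fy_0$. As $[v,z]=0$,
\[ \exp(\ad v)(2x-x')=(2x+2x'+z)-(x'+z)=2x+x'. \]
Both $2x-x'$ and $2x+x'$ are nonzero elements of $\fx$. This contradicts Lemma~\ref{setup}(3).
\end{proof}

From now on we write $\fm_j$ for $\fm_{j\beta}$.

\begin{lemma}\label{grading}
For some $n\ge1$ we have $\fm=\fm_{-1}\oplus\fm_0\oplus\dots\oplus\fm_n$ with $\fm_n\ne0$. Moreover:
\begin{enumerate}
\item $\fm_{-1}=\fx$, $\fm_0=\fy_0$, and $[\fm_i,\fm_j]\subseteq\fm_{i+j}$.
\item For $0\ne x\in\fx$ and $j\ge1$, the map $\ad x:\fm_j\to\fm_{j-1}$ is injective.
\item $\fm_0\oplus\dots\oplus\fm_n$ is an abelian ideal, and $Z(\fm)=\fm_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0\ne x\in\fx$, and let $u\in\fm_w\setminus\fy$. Then $[x,u]\ne0$, so $w\in\Xi_K$. The last nonzero term of the sequence $(\ad x)^ju$ centralizes $x$. It therefore lies in $\fy$, and has $j\ge1$. Hence $w-j\beta\in\{-\beta,0\}$, and $w$ is a nonnegative multiple of $\beta$.

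This gives the decomposition of $\fm$, and shows that $\fm_{-1}=\fx$. The rule for brackets is Lemma~\ref{add}. In particular $\fm_0$ normalizes $\fx$, so $\fm_0\le\fy$ by Lemma~\ref{setup}(3). Part 2 follows from Lemma~\ref{setup}(4).

For $a\in\fm_i$ and $b\in\fm_j$ with $i,j\ge0$, we prove $[a,b]=0$ by induction on $i+j$. The case $i+j=0$ holds because $\fy$ is abelian. If $i+j\geq1$, then
\[ [x,[a,b]]=[[x,a],b]+[a,[x,b]]=0, \]
by induction and the equation $[x,\fm_0]=0$. Part 2 gives $[a,b]=0$. So $\fm_0\oplus\dots\oplus\fm_n$ is abelian. It is an ideal, and $\fm_0$ is central, because $[\fx,\fm_0]=0$. Conversely $Z(\fm)\le\fy=\fx\oplus\fm_0$, and no nonzero element of $\fx$ is central.
\end{proof}

\subsection{Structure of $B_2$}

Put $Z=\exp\fm_0$. This group is nontrivial by Lemma~\ref{grading}(2).

\begin{lemma}\label{carterB2}
$Q$ is a Carter subgroup of $B_2$. Furthermore
\[ X=H',\quad H=X\rtimes Q,\quad M=B_2',\quad B_2=MQ,\quad Z\le Q, \]
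and $\fm_0=[\fm_{-1},\fm_1]$.
\end{lemma}

\begin{proof}
The connected group $N^\circ_{B_2}(Q)$ permutes the finitely many weight spaces of $\fm$, so it preserves each of them. It therefore normalizes $X$, and lies in $B_1$. Thus $N^\circ_{B_2}(Q)=N^\circ_H(Q)=Q$.

As $\fx$ has no zero weight, $X=[X,Q]=H'$ and $X\cap Q=1$. We have $[\fm_0,Q]\le\fx\cap\fm_0=0$, so $Z\le N_H^\circ(Q)=Q$.

The factors of $F^\circ(B_2)$ other than $P$ are central in $H$, so they lie in $Q$. Hence $B_2=B_2'Q=PQ$. Since $P/M$ is central in $B_2/M$, this quotient is abelian. As $M=H'[P,B_2]\le B_2'$, we obtain $M=B_2'$ and $B_2=MQ$.

Finally, $\fm_{-1}\oplus[\fm_{-1},\fm_1]\oplus\fm_1\oplus\dots\oplus\fm_n$ is a definable ideal. The quotient of $\fm$ by it is abelian and is centralized by $Q$. So the corresponding subgroup contains $B_2'=M$.
\end{proof}

\begin{lemma}\label{linear}
$\fm$ has a definable structure of finite-dimensional Lie algebra over $K$, for which $q\in Q$ acts on $\fm_j$ as the scalar $\beta(q)^j$.
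\end{lemma}

\begin{proof}
Let $\mathfrak s$ be the sum of all definable subgroups of $\fm_0$ which are definably isomorphic to $K_+$. Since $K_+$ is minimal, $\mathfrak s$ is definably isomorphic to a power of $K_+$. Choose a submodule $S\cong K_\beta$ of $\fm_1$, and a nonzero $v\in S$.

For each $x\in\fx$ we have $[x,S]\le\mathfrak s$. So $\ad v$ embeds $\fx$ in $\mathfrak s$, and $\fx$ is a power of $K_+$. It follows that $[\fx,u]\le\mathfrak s$ for every $u\in\fm_1$. By Lemma~\ref{carterB2}, $\fm_0=\mathfrak s$. For $0\ne x\in\fx$ and $j\geq1$, the map $(\ad x)^j$ embeds $\fm_j$ in $\fm_0$, so $\fm_j$ is a power of $K_+$ as well.

Thus $\fm$ is definably a vector space over $K$. Definable additive maps are linear, so the bracket is bilinear and $Q$ acts linearly.

Recall that $Q$ centralizes $\fm_0$. For $x\in\fx$ and $q\in Q$ we get $[x,v]=[qx,qv]=\beta(q)[qx,v]$, whence $qx=\beta(q)^{-1}x$. For $x\neq0$ and $u\in\fm_j$ with $j\geq1$, we then get
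\[ (\ad x)^ju=(\ad qx)^j(qu)=\beta(q)^{-j}(\ad x)^j(qu). \]
So $qu=\beta(q)^ju$.
\end{proof}

The Campbell--Hausdorff formula now identifies $M$ with a unipotent algebraic group over $K$. Its class is $n+1$ by Lemma~\ref{grading}. Put $C=\ker\beta$.

\begin{lemma}\label{center}
\begin{enumerate}
\item $N_{B_2}(X)=B_1\cap B_2=H$.
\item $Z(B_2)=C$, and $1\ne Z\le U_{0,r}(Q)\le C$.
\item $N_G^\circ(E)=B_2$ for every nontrivial definable connected $E\le C$.
\item $Q$ is a Carter subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{setup}(3), $N_{B_2}(X)=N_M(X)Q=H$. As $X$ is normal in $B_1$, part 1 follows.

By Lemma~\ref{linear}, $C$ centralizes $MQ=B_2$. Conversely $Z(B_2)\le H$ by part 1, and $Z(H)=C$ because $Q$ acts on $X$ by the scalars $\beta^{-1}$. The group $U_{0,r}(Q)$ contains $Z$, and it lies in $Y$, so it centralizes $X$. This proves part 2, and part 3 follows.

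Lastly, $N_G^\circ(Q)\le N_G^\circ(U_{0,r}(Q))=B_2$, so part 4 follows from Lemma~\ref{carterB2}.
\end{proof}

This completes the proof of parts 1--3 of Theorem~\ref{A}.

\subsection{Structure of $B_1$}

\begin{proof}[Proof of Theorem \ref{A}, parts 4 and 5]
Put $F=F^\circ(B_1)$. Since $Q$ is a Carter subgroup of $B_1$, we have $B_1=B_1'Q=FQ$. The group $F$ centralizes its abelian factor $X$, so $F\cap Q\le C\le F(B_2)$. Hence $(F\cap Q)^\circ\le X\cap Q=1$.

The toral factor of $F$ is central in $B_1$. It therefore lies in $Q$, and is trivial. As all $U_p(B_1)$ are trivial, $F$ is torsion-free. So $F\cap Q=1$, $B_1=F\rtimes Q$, and $F=B_1'=[F,B_1]$. Put
\[ U=\prod_{s\ne r}[F_s(B_1),B_1]. \]
Then $F=XU$. By Facts~\ref{frecon} and \ref{unipotent}(2), $U_{0,r}(U)=1$. Hence $F=X\times U$. We have $U\ne1$ because $B_1\ne H$, and $U\cap B_2=U\cap H=1$.

Let $c\in C$ have infinite order. The group $C_U(c)$ is connected, and it centralizes $d(c)^\circ\neq1$. So it lies in $B_2$ by Lemma~\ref{center}(3), and is trivial. This proves part 4.

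Take a minimal nonzero definable $Q$-submodule of $Z(U)$. Every nontrivial element of the torsion-free group $Z\le C$ acts on it without nonzero fixed points. So it has the form $L_\chi$, and $\chi:Q\to L^\times$ is injective on $Z$. Since $Z$ is a nonzero power of $K_+$, part 5 follows.
\end{proof}

\section{Genericity of Carter subgroups}\label{generic}

We keep Hypothesis~\ref{hyp}. For minimal connected simple groups, part 6 of Theorem~\ref{A} follows from Lemma~\ref{carterB2} and \cite[Theorem 5.1]{Bu07}. We give a direct proof for $\NN$-groups. The choice of the subgroup $D$ below is adapted from \cite[\S5]{Bu07}.

\begin{theorem}\label{generous}
The set $Q_*=\{q\in Q: C_G^\circ(q)=Q\}$ is definable and generic in $Q$, and the union of its conjugates is generic in $G$.
\end{theorem}

\begin{proof}
The set $Q_*$ is defined in $Q$ by the condition $\rk C_G(q)=\rk Q$. Choose a definable $Z_1\le Z$ with $Z_1\cong K_+$. Let $D$ be a definable connected subgroup of $Q$ which is maximal subject to $Z_1\not\le D$. Then $Z_1\cap D=1$.

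Suppose that $q\in Q$ has infinite order modulo $D$, and that $\beta(q)^{n!}\ne1$. We claim that $q\in Q_*$. The group $d(q)^\circ D$ is larger than $D$, so it contains $Z_1$. Hence $d(q)^\circ$ has a quotient containing a nontrivial $U_{0,r}$-subgroup. By Fact~\ref{unipotent}(2), $E=U_{0,r}(d(q))\ne1$. By Lemma~\ref{center}, $E\le C$ and $C_G^\circ(q)\le N_G^\circ(E)=B_2$. By Lemma~\ref{linear}, $C_M(q)=Z$, so $C_{B_2}(q)=ZQ=Q$. This proves the claim.

The subgroup $\ker(n!\beta)$ is proper in $Q$, and so is not generic. Suppose that $Q_*$ is not generic either. Then the complement $\Sigma$ of $Q_*\cup\ker(n!\beta)$ in $Q$ is generic, and $Q=\Sigma\Sigma$. By the claim, every element of $\Sigma$ has finite order modulo $D$. So the abelian group $Q/D$ is torsion. This is impossible, as $Z_1$ embeds in it.

An element of $Q_*^g$ determines $Q^g$ as its connected centralizer. So the conjugates of $Q_*$ indexed by the cosets of $N_G(Q)$ are pairwise disjoint. Their union has rank $\rk G-\rk N_G(Q)+\rk Q=\rk G$.
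\end{proof}

The proof of Theorem~\ref{A} is now complete.

\section{Conclusions}\label{conclusions}

We first identify the Borel subgroups which contain a nonabelian connected subgroup of $H$.

\begin{lemma}\label{others}
Assume Hypothesis~\ref{hyp}. Let $D\le H$ be definable, connected and nonabelian, and let $B\ne B_1$ be a Borel subgroup containing $D$. Then $B=B_2^u$ for some $u\in U$.
\end{lemma}

\begin{proof}
Put $D_1=(B\cap B_1)^\circ$. It lies in the intersection $\tilde H$ of some maximal pair $\tilde B_1,\tilde B_2$ satisfying Hypothesis~\ref{hyp}; we mark the objects attached to this pair with a tilde. Since $1\ne D'\le X\cap\tilde X$, Corollary~\ref{TI}(1) gives $\tilde B_1=B_1$. Also $\tilde r=r$ by homogeneity, so $\tilde X=F_r(B_1)=X$.

Let $E=Z^\circ(F^\circ(B))$. It is nontrivial, and it centralizes $D'\le F^\circ(B)$. So $E\le B_1$, and $E\le D_1$.

Suppose that $E\cap X\ne1$. Then $F^\circ(B)\le C_G^\circ(E\cap X)\le B_1$. Hence $D_1$ is normal in $B$, and $B\le N_G^\circ(D_1')\le B_1$, a contradiction. So $[E,D_1]\le E\cap X=1$.

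Now $\tilde Q$ acts on $X$ by scalars. As $E$ centralizes $D'$, it lies in the abelian group $X\times\tilde C$. The nonabelian group $D_1$ contains an element outside $X\times\tilde C$, and the centralizer of such an element in $X\times\tilde C$ is $\tilde C$. Therefore $E\le\tilde C$, and $B=N_G^\circ(E)=\tilde B_2$.

Both $Q$ and $\tilde Q$ are Carter subgroups of $B_1=QUX$. After conjugating $\tilde Q$ by an element of $X$, we may suppose that $\tilde Q=Q^u$ with $u\in U$. Then $\tilde B_2=N_G^\circ(U_{0,r}(\tilde Q))=B_2^u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For part 1, put $D=(B\cap B^*)^\circ$, and choose a maximal pair $B_1,B_2$ as in Hypothesis~\ref{hyp} whose intersection contains $D$. By Lemma~\ref{others}, each of $B$ and $B^*$ is either $B_1$ or a $U$-conjugate of $B_2$. After conjugating the pair by an element of $U$, we have either $\{B,B^*\}=\{B_1,B_2\}$, or $B=B_2$ and $B^*=B_2^u$ with $1\neq u\in U$.

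In the second case, $B\cap B^*$ normalizes $D'$. By Corollary~\ref{TI}(2) it normalizes $B_1$, and hence $X=F_r(B_1)$. Lemma~\ref{center}(1) gives $B\cap B^*=H\cap H^u$. Computing in $B_1/X\cong U\rtimes Q$, we find $H\cap H^u=X\rtimes C_Q(u)$.

For part 2, let $\tilde B_1,\tilde B_2$ be a second pair satisfying Hypothesis~\ref{hyp}. Two generic subsets of $G$ meet. So by Theorem~\ref{generous} we may conjugate the second pair to arrange that $Q_*\cap\tilde Q_*\ne\emptyset$, and then $\tilde Q=Q$. (This is a special case of the conjugacy theorem of \cite{Ja}.)

By symmetry, suppose that $\tilde r\ge r$. The nontrivial group $E=U_{0,\tilde r}(Q)$ lies in $\tilde C$. The group $XE$ is nilpotent by Fact~\ref{unipotent}(4), and $E$ acts on $X$ by scalars, so $E\le C$ too. Hence $\tilde B_2=N_G^\circ(E)=B_2$, and $\tilde M=M$.

The weights of $Q$ on $\fm$ do not depend on the pair. So we may identify $\tilde K$ with $K$, and
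\[ \{-\beta,0,\beta,\dots,n\beta\}=\{-\tilde\beta,0,\tilde\beta,\dots,\tilde n\tilde\beta\}. \]
Thus either $\tilde\beta=\beta$, or $n=1$ and $\tilde\beta=-\beta$. The weight $\tilde\beta$ determines $\tilde X$, and $\tilde B_1=N_G^\circ(\tilde X)$.
\end{proof}

We turn to minimal connected simple groups. A \emph{decent torus} is the definable hull of a divisible abelian torsion group. The maximal decent tori $T$ of a connected group $G$ are conjugate, and $C_G^\circ(T)$ is generous \cite{Ch}. The \emph{Weyl group} is $N_G(T)/C_G^\circ(T)$.

\begin{fact}[\cite{ABF1,ABF2}]\label{selfnorm}
A nonnilpotent generous Borel subgroup of a minimal connected simple group is self-normalizing.
\end{fact}

\begin{fact}[\cite{ABC,DJ16}]\label{cibo}
Let $G$ be a minimal connected simple group containing an involution $i$, and suppose that $G$ is not $\mathrm{PSL}_2$ over an algebraically closed field. Then $G$ has no infinite elementary abelian $2$-subgroup, its involutions are conjugate, and one of the following holds.
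\begin{itemize}
\item[] \textup{CiBo$_1$:} $G$ has $2$-rank $1$, and $C_G(i)$ is a Borel subgroup.
\item[] \textup{CiBo$_2$:} $G$ has Pr\"ufer $2$-rank $1$, and $C_G^\circ(i)$ is an abelian Borel subgroup.
\item[] \textup{CiBo$_3$:} $G$ has Pr\"ufer $2$-rank $2$, and $C_G(i)$ is a Borel subgroup.
\end{itemize}
\end{fact}

\begin{corollary}\label{weyl}
Let $G$ be a minimal connected simple group in which two distinct Borel subgroups have a nonabelian connected intersection. Then the Weyl group of $G$ is trivial. If $G$ has involutions, then it is of type \textup{CiBo$_1$}, and its Sylow $2$-subgroups are isomorphic to $\mathbb Z(2^\infty)$.
\end{corollary}

\begin{proof}
We may assume Hypothesis~\ref{hyp}. The group $B_2$ is generous because it contains $Q$, so it is self-normalizing by Fact~\ref{selfnorm}. Now $N_G(Q)$ normalizes $N_G^\circ(U_{0,r}(Q))=B_2$. Hence $N_G(Q)=N_{B_2}(Q)=Q$.

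By genericity, some $q\in Q_*$ centralizes a maximal decent torus $T$. Then $T\le C_G^\circ(q)=Q$. For any nontrivial subgroup $S\le Q$, the group $C_G^\circ(S)$ is solvable and has $Q$ as a Carter subgroup. A Frattini argument gives
\begin{equation}\label{frattini}
N_G(S)\le C_G^\circ(S)N_G(Q)=C_G^\circ(S).
\end{equation}
Taking $S=T$ when $T\neq1$, we see that the Weyl group is trivial.

Suppose that $G$ has involutions. It is not $\mathrm{PSL}_2$, where distinct Borel subgroups have abelian intersection. Let $S$ be the maximal $2$-torus of $T$; it is a maximal $2$-torus of $G$. In case CiBo$_2$, the centralizer of the involution of $S$ would yield an abelian Borel subgroup containing $Q$. This subgroup would equal $Q$, contrary to $Q<H$.

In case CiBo$_3$, take distinct involutions $i$ and $j=i^g$ in $S$. Then $S$ and $S^g$ are maximal $2$-tori of $C_G(j)$, so they are conjugate there. Hence $i$ and $j$ are conjugate under $N_G(S)$, contrary to \eqref{frattini}.

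So $G$ is of type CiBo$_1$. A Sylow $2$-subgroup has a unique involution, and therefore lies in a Borel subgroup. It is then connected \cite[Theorem 9.29]{BN}, and so is isomorphic to $\mathbb Z(2^\infty)$.
\end{proof}

We do not know whether the remaining case CiBo$_1$ can be excluded from Corollary~\ref{weyl}.

\section{Jaligot's Lemma}\label{jaligot}

Two Fitting subgroups might meet although the intersection of the Borel subgroups is abelian, or is not maximal. So Theorem~\ref{C} needs its own argument, and we drop Hypothesis~\ref{hyp}. The first lemma is a form of Zilber's construction of a field in a torsion-free nilpotent group.

\begin{lemma}\label{pairing}
Let $W$ be a torsion-free abelian group, and let $f:V\times S\to W$ be a nonzero definable map which is a homomorphism in each variable. Then $W$ has a definable subgroup which is definably isomorphic to the additive group of a definable field.
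\end{lemma}

\begin{proof}
We may factor out the left kernel of $f$. By the descending chain condition, $V$ then embeds definably in a finite power of $W$. Let $V_1$ be a minimal subgroup of $V$. Each $f(V_1,s)$ is zero or a copy of $V_1$, and some are nonzero. Their sum is thus a finite direct sum of copies of $V_1$.

Projecting to one summand, we obtain a nonzero definable additive group $\mathcal E$ of endomorphisms of $V_1$. Choose $v$ with $\mathcal Ev\ne0$; then $\mathcal Ev=V_1$ by minimality. Every nonzero definable endomorphism of $V_1$ is bijective, so a definable endomorphism is determined by its value at $v$. Hence $\mathcal E$ is the ring of all definable endomorphisms of $V_1$. It is an infinite definable division ring, and therefore a field \cite[Chapter 8]{BN}. Evaluation at $v$ identifies $\mathcal E_+$ with $V_1$.
\end{proof}

\begin{lemma}\label{socle}
Let $B$ be connected and solvable, and suppose that $P=F_r(B)$ is not central in $B$. Then $Z(P)\cap[P,B]$ contains a definable copy of $K_+$, for some definable field $K$ of characteristic zero.
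\end{lemma}

\begin{proof}
The group $[P,B]$ is torsion-free by Fact~\ref{frecon}. If $P$ has class $c\geq2$, apply Lemma~\ref{pairing} to the commutator map $\gamma_{c-1}(P)\times P\to\gamma_c(P)$, where $\gamma_i$ denotes the lower central series.

If $P$ is abelian, then $[P,B]$ is a module for the abelian group $B/F^\circ(B)$. If it has a nonzero weight, then it contains a submodule $K_\chi$. Otherwise the series $P,[P,B],[[P,B],B],\dots$ reaches $1$. Let $V$ be the last term with $[V,B]\ne1$, and apply Lemma~\ref{pairing} to the commutator map $V\times B\to[V,B]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $F(B)\cap F(B^*)$ is infinite. Its connected component is torsion-free. Let $E$ be a minimal subgroup of it, and let $r=\rk E$. Let $B_1$ be a Borel subgroup containing $N_G^\circ(E)$. One of $B,B^*$ differs from $B_1$; call it $B_2$.

The subgroup $E\le F_r(B_2)$ is not normal in $B_2$. So Lemma~\ref{socle} provides an $r$-homogeneous subgroup $J\cong K_+$ of $Z(F^\circ(B_2))$. Let $\hat J$ be its normal closure in $B_2$. Then
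\[ \hat J\le Z^\circ(F^\circ(B_2))\le C_G^\circ(E)\le B_1\qquad\text{and}\qquad N_G^\circ(\hat J)=B_2. \]

By Fact~\ref{solvable}(3), $U_p(B_2)$ centralizes $E$, and $U_p(B_1)$ centralizes $\hat J$. Both groups thus lie in $B_1\cap B_2$, and are trivial by Fact~\ref{unique}(1).

Put $s=\rr(B_2)\ge r$. The group $U_{0,s}(Z(F^\circ(B_2)))$ is nontrivial and lies in $B_1$. Hence $\rr(B_1)\geq s$, and Fact~\ref{unique}(2) makes this inequality strict. So $U_0(B_1)\not\le B_2$, and $U_0(B_1)$ does not centralize $\hat J$. Replacing $J$ by a conjugate, we may suppose that $J$ does not centralize $U_0(B_1)$.

As $\rr(B_1)\ne r$, Fact~\ref{unipotent}(1) shows that $U_0(B_1)J$ is not nilpotent. Refine the lower central series of $U_0(B_1)$ to a maximal chain of definable connected $J$-invariant subgroups. Then $J$ acts nontrivially on one of its quotients. By Zilber's Field Theorem, this quotient is $L_+$ for a definable field $L$, and $J$ acts through a nontrivial definable homomorphism $J\to L^\times$. The field $L$ has characteristic zero because $U_0(B_1)$ is divisible. The homomorphism is injective because $J\cong K_+$ is minimal and torsion-free. This contradicts the hypothesis.

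When $G$ is minimal connected simple, $F(B)\cap F(B^*)$ is torsion-free \cite[Corollary 2.2]{Bu07}. Being finite, it is trivial.
\end{proof}

\end{document}
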